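\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bK}{\overline{K}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hyperconvexity outside codimension two]
{Hyperconvexity outside codimension two for covers of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a Galois cover of a compact K\"ahler manifold of dimension $n$,
with non-elementary word-hyperbolic or, more generally, acylindrically
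hyperbolic deck group. We show that $M$ carries a bounded plurisubharmonic
function which is an exhaustion away from an exceptional set of real
codimension two, and whose sublevel set at height $-t$ has volume
$O(t^{-n})$. Both the codimension and the exponent are optimal. Thus the
pseudoconvexity predicted by the Shafarevich conjecture holds for these
groups, in all dimensions, outside a set of the dimension of a divisor. No
linear representation, curvature condition or asphericity is assumed. For
surfaces which are not swept out by compact curves, we also obtain a strictly
plurisubharmonic exhaustion in the same sense. The proof compares
Monge--Amp\`ere masses with the growth of free subsemigroups of the deck group.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

\subsection{}
The Shafarevich conjecture predicts that the universal cover of a smooth
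projective variety is holomorphically convex, and in particular that it has a
plurisubharmonic (psh) exhaustion function. Koll\'ar \cite{K} asked how
convexity of the cover is related to the finiteness properties of the
fundamental group. Dimca, Papadima and Suciu \cite{DPS} showed that a Stein
universal cover says little about the group, whose homology need not even be
finitely generated. This paper is concerned with the opposite direction:
{\em which properties of the group force the cover to be convex}?

The main known answer is linearity. By work of Eyssidieux \cite{E} and
Eyssidieux, Katzarkov, Pantev and Ramachandran \cite{EKPR}, the conjecture
holds when the fundamental group has a faithful complex linear
representation. The exhaustion is then built from equivariant harmonic maps
and period maps. For arbitrary groups, Napier \cite{N} proved convexity with
respect to high powers of an ample line bundle, which does not produce psh
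functions.

It is now known that the linear theory does not tell the whole story. Hu and
Wu \cite{HW} constructed infinite projective groups with no non-trivial
linear representation. Moreover, the preprints \cite{O1, O2} give
counterexamples to the Shafarevich conjecture, one a surface, the other a
fourfold whose universal cover has no compact subvariety of positive
dimension. One is led to ask how much convexity survives when there are no
representations to work with.

\subsection{}
We answer this for {\em acylindrically hyperbolic}\/ groups, that is, groups
with a non-elementary acylindrical action on a Gromov hyperbolic space. This
class contains the non-elementary hyperbolic and relatively hyperbolic groups
and most mapping class groups; see Osin \cite{Os}.

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of
dimension $n\ge 1$, and $p\colon M\to X$ is a connected Galois cover with
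group $G$. We write $\omega$ for $p^*\omega$ and compute volumes with
$\omega^n$. Let $\HH^s_\infty$ be the $s$-dimensional Hausdorff content: the
infimum of $\sum r_i^s$ over all countable covers by balls of radii $r_i$. A
decreasing sequence $(U_j)$ of open subsets of $X$ will be called
{\em thin}\/ if
\[
\lim_{j\to\infty}\HH^s_\infty(U_j)=0\qquad\text{for every } s>2n-2 .
\]
In this case $\vol(U_j)\to 0$, and $\bigcap U_j$ has Hausdorff dimension at
most $2n-2$. The model is a sequence of shrinking neighborhoods of a divisor.

\begin{thm}
\label{thm:main}
Suppose $G$ is acylindrically hyperbolic. Then there exist a psh function
$u\colon M\to[-1,0)$, a constant $C$, and a thin sequence $(U_j)$ in $X$ such
that, for all $t>0$:
\begin{enumerate}
\item \label{a1} $\vol\{u<-t\}\le C\,t^{-n}$.
\item \label{a2} For every $j$, the set $\{u<-t\}\setminus p^{-1}(U_j)$ is
relatively compact in $M$.
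\end{enumerate}
\end{thm}

In particular, the psh hull of any compact subset of $M$ lies in an open set
of finite volume, and can reach infinity only through the sets $p^{-1}(U_j)$.
Neither the exponent $n$ nor the dimension $2n-2$ can be lowered, even for
universal covers of projective manifolds, and the statement fails for general
non-amenable groups; see Example~\ref{ex:sharp}. The theorem can also be
combined with the linear theory; see Corollary~\ref{cor:linear}.

\subsection{}
\label{ss13}
The function $u$ is a classical object. Fix a connected, relatively compact
open set $K\subset M$ whose translates cover $M$, and let
\[
u=\sup\{v \mid v \text{ is psh on } M,\ v\le 0,\ v\le -1\text{ on } K\}
\]
be the relative extremal function of $K$. The whole difficulty is to show
that it decays. We measure its size on the translate $gK$ by
\[
a(g)=-\max_{g\bK}u\in(0,1].
\]
The link with the group is the following inequality, in which $F^k$ is the
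set of products of $k$ elements of $F$.

\begin{thm}
\label{thm:growth}
Let $G$ be arbitrary, and let $F\subset G$ be a finite set on which
$a\ge t>0$. Then $\lim_{k\to\infty}|F^k|^{1/k}\le t^{-n}$.
\end{thm}

This is proved in Section~\ref{sec:extremal}. In Section~\ref{sec:free} we
show that, in an acylindrically hyperbolic group, a fixed proportion of any
finite set can be turned into a basis of a free semigroup by multiplying with
elements of one fixed finite set. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main}.

\subsection{}
By Grauert's theorem, a manifold is Stein when it has a smooth, strictly psh
exhaustion. For surfaces we obtain strict positivity as well. Here
{\em strictly psh}\/ means that locally $dd^c\Psi\ge c\,\omega$ as currents,
for some $c>0$.

\begin{thm}
\label{thm:surface}
Suppose that $n=2$, that $G$ is acylindrically hyperbolic, and that the
compact curves in $M$ do not cover a non-empty open set. Then there exist a
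strictly psh function $\Psi\colon M\to[-\infty,\infty)$ and a thin sequence
$(U_j)$ in $X$ such that $\{\Psi<t\}\setminus p^{-1}(U_j)$ is relatively
compact, for all $t\in\RR$ and all $j$.
\end{thm}

The assumption on curves is necessary, since a strictly psh function equals
$-\infty$ on every compact curve. The proof occupies
Section~\ref{sec:surface}.

These results fall short of holomorphic convexity. We construct no
holomorphic functions, and we do not know whether the exceptional set can be
chosen analytic. In particular, we do not decide whether the universal cover
of a projective surface is Stein when it contains no compact curve.

\section{Extremal functions and growth of subsemigroups}
\label{sec:extremal}

In this section $G$ is arbitrary, and we prove Theorem~\ref{thm:growth}.

\subsection{}
We use the Bedford--Taylor theory of locally bounded psh functions
\cite{BT}, \cite[Chapter III]{De}. A function $v$ is $\eps\omega$-psh if it
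becomes psh after adding a local potential of $\eps\omega$. The comparison
principle says that, if $v$ and $w$ are bounded and $\eps\omega$-psh, and
$\{v<w\}$ is relatively compact, then
\begin{equation}
\label{eq:comp}
\int_{\{v<w\}}(\eps\omega+dd^cw)^n\le\int_{\{v<w\}}(\eps\omega+dd^cv)^n .
\end{equation}

For $0\le\eps\le 1$, set
\[
u_\eps=\sup\{v\mid v\text{ is $\eps\omega$-psh on } M,\ v\le 0,\
v\le -1\text{ on }K\}.
\]
As $K$ is open, the upper semicontinuous regularization of $u_\eps$ is a
competitor. Hence $u_\eps$ is $\eps\omega$-psh. It takes values in $[-1,0]$
and equals $-1$ on $K$. When $\eps$ decreases to $0$, the functions $u_\eps$
decrease to a competitor for $u_0=u$, hence to $u$ itself. By the maximum
principle, $u<0$.

The function $a(g)^{-1}\,u\circ g$ is a competitor for $u$, so
$u\circ g\le a(g)\,u$. Evaluating on $h\bK$ gives
\begin{equation}
\label{eq:super}
a(gh)\ge a(g)\,a(h).
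\end{equation}

The next lemma is a non-compact version of a familiar computation of the mass
of an envelope; compare Berman \cite{Be}.

\begin{lemma}
\label{lem:volume}
There is a constant $C$ such that $\vol\{u_\eps<0\}\le C\eps^{-n}$ for all
$0<\eps\le 1$.
\end{lemma}

\begin{proof}
Spreading the word length of $G$ by an invariant partition of unity, we get a
smooth exhaustion $r\ge 0$ of $M$ with bounded first and second derivatives.
Let $\eta\colon\RR\to[-1,0]$ be smooth, equal to $-1$ on $(-\infty,1]$ and to
$0$ on $[2,\infty)$. For small $\delta>0$, the function $\eta(\delta r)$ is a
competitor for $u_\eps$. Hence the open set $\{u_\eps<0\}$ is relatively
compact.

The measure $(\eps\omega+dd^cu_\eps)^n$ vanishes on
$\{u_\eps<0\}\setminus\bK$. Indeed, around a point of this set choose
coordinate balls $B\Subset B'$, disjoint from $\bK$, so small that on $B'$ we
have $u_\eps\le-\delta$ and $\eps\omega=dd^c\rho$, with $\rho$ of oscillation
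less than $\delta$. By balayage \cite[Proposition 9.1]{BT}, there is a psh
function $v\ge u_\eps+\rho$ on $B'$, with equality off $B$, such that
$(dd^cv)^n=0$ on $B$. By the maximum principle $v-\rho\le 0$. Thus $v-\rho$,
extended by $u_\eps$, is a competitor, and so $v-\rho=u_\eps$.

Applying \eqref{eq:comp} to $u_\eps$ and $0$, we obtain
\[
\eps^n\vol\{u_\eps<0\}\le\int_{\bK}(\eps\omega+dd^cu_\eps)^n .
\]
Since $|u_\eps|\le 1$, the Chern--Levine--Nirenberg inequality bounds the
right side independently of $\eps$.
\end{proof}

\subsection{}
We now prove Theorem~\ref{thm:growth}. Fix $0<\tau<t$. Along a decreasing
sequence of upper semicontinuous functions, the maximum over a compact set
converges to the maximum of the limit. As $F$ is finite, there is therefore
an $\eps_0\in(0,1]$ with
\[
u_{\eps_0}\le-\tau\quad\text{on } gK,\qquad\text{for all } g\in F .
\]

Fix $k$ and put $\eps=\eps_0\tau^k$. We claim that $u_\eps\le-\tau^j$ on
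$F^jK$, for $0\le j\le k$. This is clear for $j=0$. Suppose it holds for some
$j<k$, and let $h\in F^j$. Then $\tau^{-j}\,u_\eps\circ h$ is
$\eps_0\omega$-psh, non-positive, and at most $-1$ on $K$. Hence
$u_\eps\circ h\le\tau^ju_{\eps_0}$, which gives $u_\eps\le-\tau^{j+1}$ on
$hgK$ for every $g\in F$. This proves the claim.

In particular, $F^kK\subset\{u_\eps<0\}$. The translates of $K$ overlap with
bounded multiplicity, so Lemma~\ref{lem:volume} yields
$|F^k|\le C'\eps_0^{-n}\tau^{-nk}$, with $C'$ independent of $k$. Take $k$-th
roots, let $k\to\infty$, and then let $\tau\to t$. \hfill\qed

\smallskip
We have no control on $\eps_0$ in terms of $F$. The point of passing to the
growth rate is that this constant disappears.

\section{Free subsemigroups in acylindrically hyperbolic groups}
\label{sec:free}

This section is purely group-theoretic. Its aim is the following.

\begin{prop}
\label{prop:free}
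Let $G$ be acylindrically hyperbolic. There exist a finite set $S\subset G$
and a constant $\kappa>0$ with the following property. For every finite
non-empty $F\subset G$, the set $SFS$ contains a subset $A$ such that
$|A|\ge\kappa|F|$ and $|A^k|=|A|^k$ for all $k$.
\end{prop}

Closely related results are the product set estimates of Delzant and
Steenbock \cite{DS} and Kerr \cite{Ke}, and the construction by Gerasimova
and Osin \cite{GO} of free semigroups on translates of $F$. We need the
multipliers to be independent of $F$, and the bound to be linear in $|F|$.

\subsection{}
We use the projections of Bestvina, Bromberg and Fujiwara \cite{BBF}. Fix a
non-elementary acylindrical action of $G$ on a hyperbolic space with base
point $o$. Choose a loxodromic element, and let $E$ be the maximal virtually
cyclic subgroup containing it; $E$ has infinite index. By a {\em coset}\/ we
mean a left coset of $E$. Each coset carries the pseudometric
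$d(x,y)=\operatorname{dist}(xo,yo)$, which is unbounded and has finite closed
balls $B(x,R)$.

Nearest point projections between the translates of $Eo$ satisfy the axioms
of \cite{BBF}; see \cite[\S\S 4.5 and 6.1]{DGO}. By Bestvina, Bromberg,
Fujiwara and Sisto \cite[Theorem 4.1 and Lemma 4.13]{BBFS}, they can be
modified equivariantly to give the following. There exist $\theta>0$ and, for
all cosets $Y\ne Z$, non-empty subsets $\pi_Y(Z)\subset Y$, with
$\pi_{gY}(gZ)=g\pi_Y(Z)$, such that the numbers
$d_Y(W,Z)=\diam(\pi_Y(W)\cup\pi_Y(Z))$ satisfy:
\begin{enumerate}
\item[(P1)] $\diam\pi_Y(Z)\le\theta$.
\item[(P2)] If $d_Y(W,Z)>\theta$, then $\pi_Z(W)=\pi_Z(Y)$.
\end{enumerate}
Note that $d_Y$ satisfies the triangle inequality, and that the hypothesis of
(P2) forces $W\ne Z$.

For $x\in G$, define a set of cosets
\[
V(x)=\{W\ne xE\mid\pi_{xE}(W)\subset B(x,\theta)\}.
\]
Then $gV(x)=V(gx)$. We say that a coset $Z$ {\em blocks}\/ $x$ if $Z\ne xE$
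and $\pi_{xE}(Z)$ meets $B(x,2\theta)$. By (P2), if $Z\ne xE$ does not block
$x$, then
\begin{equation}
\label{eq:behind}
W\ne Z\quad\text{and}\quad\pi_Z(W)=\pi_Z(xE),\qquad\text{for all }W\in V(x).
\end{equation}

The next lemma is an analog of the fact that the branching of a finite tree
is bounded by its number of leaves.

\begin{lemma}
\label{lem:block}
Let $\Y$ be a finite set of cosets. Let $Q$ be a finite subset of their
union, such that distinct points of $Q$ in the same coset are at distance
greater than $10\theta$. Then at most $3|\Y|$ points of $Q$ are blocked by a
member of $\Y$.
\end{lemma}

\begin{proof}
Order $\Y$ linearly, and fix a coset $O\notin\Y$. For a blocked point
$x\in Q\cap Y$, let $w(x)$ be the first member of $\Y$ which blocks it. Then
$\pi_Y(w(x))\subset B(x,3\theta)$. Hence $d_Y(w(x),w(x'))>4\theta$ for
distinct blocked points $x,x'$ of $Q\cap Y$. So $w$ is injective on each
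coset, and at most one blocked point of $Q\cap Y$ has
$d_Y(w(x),O)\le 2\theta$.

On each $Y$, discard this point, if it exists. Then, among the remaining
blocked points of $Y$, discard the one for which $w(x)$ comes first. We have
discarded at most $2|\Y|$ points, so it suffices to show that $w$ is
injective on those which are left.

Suppose $x\in Y$ and $x'\in Y'$ are left, with $Y\ne Y'$ and $w(x)=w(x')=Z$.
Assume first that $d_{Y'}(Y,Z)>\theta$. By (P2), $\pi_Y(Z)=\pi_Y(Y')$. Thus
$d_Y(O,Y')=d_Y(O,Z)>2\theta$, and so $\pi_{Y'}(O)=\pi_{Y'}(Y)$. Let $W$ be
the value of $w$ at the point of $Y'$ discarded in the second step. Then $W$
precedes $Z$, and
\[
d_{Y'}(W,Y)=d_{Y'}(W,O)>2\theta .
\]
By (P2) again, $\pi_Y(W)=\pi_Y(Y')=\pi_Y(Z)$. So $W$ blocks $x$, contrary to
the choice of $w(x)$.

Hence $d_{Y'}(Y,Z)\le\theta$ and, by symmetry, $d_Y(Y',Z)\le\theta$. The
second inequality gives $d_Y(O,Y')>\theta$, whence
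$\pi_{Y'}(O)=\pi_{Y'}(Y)$. The first then gives $d_{Y'}(O,Z)\le\theta$, which
is impossible because $x'$ was not discarded.
\end{proof}

\subsection{}
We can now prove Proposition~\ref{prop:free}. Choose $e_1,\dots,e_{10}\in E$
at pairwise distance greater than $10\theta$, and put
$R=10\theta+2\max d(1,e_i)$. Choose two distinct cosets $O_1,O_2$, and points
$z_1\in\pi_{O_1}(O_2)$ and $z_2\in\pi_{O_2}(O_1)$. Then $O_2\in V(z_1)$ and
$O_1\in V(z_2)$. In particular, all the sets $V(x)$ are non-empty. Put
\[
S=\{z_1^{-1},z_2^{-1},e_1,\dots,e_{10}\},\qquad
\kappa=\frac{1}{2\,|B(1,R)|}.
\]

Given $F$, let $F_1\subset F$ be a maximal subset in which distinct points of
the same coset are at distance greater than $R$. Then $|F_1|\ge 2\kappa|F|$.
The set $Q=F_1\{e_1,\dots,e_{10}\}$ has $10|F_1|$ elements, and is separated
as in Lemma~\ref{lem:block}. Let $\Y$ consist of $O_1$, $O_2$ and the cosets
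meeting $F_1$, so that $|\Y|\le 3|F_1|$. By the lemma, the set $P$ of points
of $Q$ blocked by no member of $\Y$ has at least $|F_1|$ elements.

The sets $V(x)$, for $x\in P$, are pairwise disjoint. For points in the same
coset, this follows from separation. If $xE\ne yE$ and $W\in V(x)\cap V(y)$,
then \eqref{eq:behind} gives $\pi_{yE}(xE)=\pi_{yE}(W)\subset B(y,\theta)$.
So $xE$ would block $y$.

Every coset $Y$ belongs to $V(z_1)\cup V(z_2)$. We have seen this for $O_1$
and $O_2$. For any other $Y$, either $d_{O_1}(Y,O_2)\le\theta$, and then
$Y\in V(z_1)$, or $\pi_{O_2}(Y)=\pi_{O_2}(O_1)$, and then $Y\in V(z_2)$.
Hence there is an index $i$ for which $P'=\{x\in P\mid xE\in V(z_i)\}$ has at
least $|P|/2$ elements. Applying \eqref{eq:behind} with $Z=O_i$, we find that
$V(x)\subset V(z_i)$ for all $x\in P'$.

Set $A=z_i^{-1}P'\subset SFS$. Then $|A|\ge\kappa|F|$, and the sets $gV(1)$,
for $g\in A$, are pairwise disjoint non-empty subsets of $V(1)$. Distinct
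words of length $k$ in $A$ therefore send $V(1)$ to disjoint sets. Hence
$|A^k|=|A|^k$. \hfill\qed

\section{Decay of the extremal function}
\label{sec:proof}

We now combine the two previous sections to prove Theorem~\ref{thm:main}.

\begin{prop}
\label{prop:count}
If $G$ is acylindrically hyperbolic, there is a constant $C$ such that
$|\{g\in G\mid a(g)\ge t\}|\le Ct^{-n}$ for all $t>0$.
\end{prop}

\begin{proof}
Take $S$ and $\kappa$ from Proposition~\ref{prop:free}, and let
$b=\min_Sa>0$. Let $F$ be a finite set on which $a\ge t$, and let
$A\subset SFS$ be as in that proposition. By \eqref{eq:super}, $a\ge b^2t$ on
$A$. Theorem~\ref{thm:growth} gives $\kappa|F|\le|A|\le(b^2t)^{-n}$.
\end{proof}

This controls the maximum of $u$ on each translate of $K$. A psh function can
be much smaller than its maximum only on a small set, by the following form
of Cartan's lemma. We recall the proof.

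\begin{lemma}
\label{lem:cartan}
There are constants $c,C>0$ such that, for every psh function $v\le 0$ on $M$
with $\max_{\bK}v=-1$, every $\alpha\in(0,2]$ and every $\lambda>0$,
\[
\HH^{2n-2+\alpha}_\infty\big(\{x\in K\mid v(x)<-\lambda\}\big)\le
Ce^{-c\alpha\lambda}.
\]
\end{lemma}

\begin{proof}
The functions $v$ in question are bounded in $L^1_{\rm loc}(M)$. Covering
$\bK$ by finitely many charts, we may work with points $x$ in the unit ball
of $\C^n$, and assume that $v$ has bounded $L^1$ norm on the ball of radius
$4$. The measure $\sigma=\Delta v$ then has bounded mass on the ball of
radius $3$. Let $\nu(x,r)$ be $r^{2-2n}$ times the $\sigma$-mass of the ball
of radius $r$ about $x$. By Lelong's theorem $\nu(x,r)$ increases with $r$,
so it is uniformly bounded for $r\le 1$. Jensen's formula gives
\[
v(x)\ge-C_1-C_1\int_0^1\nu(x,r)\,\frac{dr}{r}.
\]

Fix $0<\rho\le 1$. Call $x$ bad if $\nu(x,r)>(r/\rho)^\alpha$ for some
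$r\le\rho$. At all other points,
$v(x)\ge-C_2\big(1+1/\alpha+\log(1/\rho)\big)$. By Vitali's covering lemma,
the bad points are covered by the five-fold dilates of disjoint balls $B_i$,
whose radii satisfy $r_i^{2n-2+\alpha}\le\rho^\alpha\sigma(B_i)$. So the bad
set has content at most $C_3\rho^\alpha$. If $\lambda\ge C_2(1+1/\alpha)$, we
conclude by taking $\rho=\exp(1+1/\alpha-\lambda/C_2)$. Otherwise
$\alpha\lambda\le 3C_2$, and the estimate is trivial.
\end{proof}

\subsection{}
\label{ss:proofA}
We finish the proof of Theorem~\ref{thm:main} by applying
Lemma~\ref{lem:cartan} to the functions $a(g)^{-1}\,u\circ g$.

Part \eqref{a1}. The content $\HH^{2n}_\infty$ dominates the volume, up to a
constant. Taking $\alpha=2$, we get
\[
\vol\{u<-t\}\le C\sum_{g\in G}e^{-2ct/a(g)} .
\]
By Proposition~\ref{prop:count}, the terms with $a(g)\ge t$ contribute
$O(t^{-n})$. Those with $2^{-j-1}t\le a(g)<2^{-j}t$ contribute
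$O\big(2^{jn}e^{-c2^{j+1}}t^{-n}\big)$. Summing over $j\ge 0$ gives the
result.

Part \eqref{a2}. Enumerate $G=\{g_1,g_2,\dots\}$, and consider the open sets
\[
W_i=\big\{x\in K\mid u(g_ix)<-\sqrt{a(g_i)}\big\},\qquad
U_j=\bigcup_{i\ge j}p(W_i).
\]
By the lemma, $\HH_\infty^{2n-2+\alpha}(W_i)\le
C\exp\big(-c\alpha/\sqrt{a(g_i)}\big)$. By Proposition~\ref{prop:count},
these numbers are summable for each $\alpha\in(0,2]$. Hence $(U_j)$ is thin.
For $i\ge j$ we have $u\ge-\sqrt{a(g_i)}$ on $g_iK\setminus p^{-1}(U_j)$, and
$a(g_i)\to 0$. So $\{u<-t\}\setminus p^{-1}(U_j)$ meets only finitely many of
the sets $g_iK$. \hfill\qed

\begin{corollary}
\label{cor:linear}
Let $X$ be projective. Suppose $\pi_1(X)$ has a complex linear representation
and finitely many acylindrically hyperbolic quotients, such that the
intersection of all their kernels is finite. Then the universal cover has a
non-negative psh function which, for some thin sequence $(U_j)$, is an
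exhaustion over each $X\setminus U_j$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1]{EKPR}, the cover defined by the representation is
dominated by a holomorphically convex Galois cover. The latter has a
non-negative psh exhaustion. Add its pull-back to the pull-backs of the
functions $-\log(-u)$ given by Theorem~\ref{thm:main}, and take the union of
the thin sequences.
\end{proof}

\begin{example}
\label{ex:sharp}
(i) Let $X$ be a compact quotient of the unit ball. By Hopf's lemma, every
negative psh function on the ball is at most $-c(1-|z|)$, for some $c>0$. The
set $\{1-|z|>t\}$ has invariant volume comparable to $t^{-n}$ as $t\to 0$. So
the exponent in Part \eqref{a1} is optimal.

(ii) Let $n\ge 2$. Hummel and Schroeder \cite{HS} showed that suitable smooth
toroidal compactifications $X$ of ball quotients have non-positively curved
Riemannian metrics, negatively curved on an open set, for which the boundary
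tori are totally geodesic. The group $\pi_1(X)$ then has rank one elements,
so it is acylindrically hyperbolic; see \cite{Os}. Each boundary torus lifts
to a closed copy of $\C^{n-1}$ in the universal cover, on which bounded psh
functions are constant. For any $u$ and $(U_j)$ as in Part \eqref{a2}, the
set $\bigcap U_j$ must therefore contain these tori, which have real
dimension $2n-2$.

(iii) If $X$ is the product of an elliptic curve and a curve of genus two,
then bounded psh functions on the universal cover are constant along the
factor $\C$. Their non-empty sublevel sets have infinite volume, although
$\pi_1(X)$ is not amenable.
\end{example}

\section{Strict positivity on surfaces}
\label{sec:surface}

In this section we assume the hypotheses of Theorem~\ref{thm:surface}. We
first find a bounded psh function with non-zero Monge--Amp\`ere measure, and
then convert this mass into strict positivity.

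\begin{lemma}
\label{lem:closed}
Let $T$ be a closed positive $(1,1)$-current on $M$, and let $v_1,\dots,v_k$
be bounded psh functions with $dv_i\wedge d^cv_i\wedge T=0$. Then
$f(v_1,\dots,v_k)\,T$ is closed, for every smooth function $f$ on $\RR^k$.
\end{lemma}

\begin{proof}
Locally, write $v_i$ as a decreasing limit of smooth psh functions $v_i^m$.
The measures $dv_i^m\wedge d^cv_i^m\wedge T$ tend weakly to zero, by the
Bedford--Taylor convergence theorem \cite[III.3.7]{De}. By the
Cauchy--Schwarz inequality, $df(v_1^m,\dots,v_k^m)\wedge T\to 0$. On the
other hand, $f(v_1^m,\dots,v_k^m)\,T\to f(v_1,\dots,v_k)\,T$ by dominated
convergence.
\end{proof}

The last two steps of the next proof are in the spirit of Gromov \cite{Gr}
and of the cup product lemma of Napier and Ramachandran \cite{NR}.

\begin{prop}
\label{prop:mass}
There is a bounded psh function $w$ on $M$ with $(dd^cw)^2\ne 0$.
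\end{prop}

\begin{proof}
Suppose not. Expanding $(dd^c(v+v'))^2$, we see that $dd^cv\wedge dd^cv'=0$
for all bounded psh functions $v$ and $v'$. Since
$dd^ce^v\ge e^{\inf v}\,dv\wedge d^cv$, we also have
\begin{equation}
\label{eq:rankone}
dv\wedge d^cv\wedge dd^cv'=0 .
\end{equation}

{\em Step 1: a closed current with compact support.} By
Lemma~\ref{lem:closed}, the positive current
\[
T=du\wedge d^cu=\tfrac12dd^c(u+1)^2-(u+1)\,dd^cu
\]
is closed. It has $L^1_{\rm loc}$ coefficients, and it is non-zero because
$u$ is not constant. The current $3\,dd^ce^u-T$ is also closed and positive.
So \eqref{eq:rankone} gives $dv\wedge d^cv\wedge T=0$ for every bounded psh
function $v$.

Let $\eta\colon\RR\to[0,1]$ be smooth, with $\eta(-1)=0$ and $\eta=1$ on
$[-1/2,0]$. Put
\[
f_j=\prod_{i\ge j}\eta(u\circ g_i^{-1}).
\]
By Lemma~\ref{lem:closed} and dominated convergence, $f_jT$ is closed. It
vanishes on $g_iK$ for all $i\ge j$, so it has compact support. By
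Theorem~\ref{thm:main}\eqref{a2}, $u(g_i^{-1}x)\to 0$ for almost every $x$.
Hence $f_j\to 1$ almost everywhere, and we may fix $j$ with $T'=f_jT\ne 0$.
Both $T'$ and $3\,dd^ce^u-T'$ are closed and positive, so $T'$ has bounded
local potentials.

{\em Step 2: a global potential.} Patching these potentials, write
$T'=\gamma+dd^cw_0$. Here $\gamma$ is a smooth closed real $(1,1)$-form,
$w_0$ is bounded, and both have compact support. Then
$\int\gamma\wedge\gamma=\int T'\wedge T'\ge 0$.

Since $G$ is not amenable, the Laplacian is invertible on $L^2(M)$, by Brooks
\cite{Br}. So there is a smooth $w_1\in L^2(M)$ such that
$R=\gamma-dd^cw_1$ satisfies $R\wedge\omega=0$. By elliptic estimates, all
derivatives of $w_1$ are in $L^2$, and $w_1\to 0$ at infinity. Stokes'
theorem on the complete manifold $M$ gives
$\int R\wedge R=\int\gamma\wedge\gamma\ge 0$. But the square of a primitive
real $(1,1)$-form on a surface is negative wherever the form is non-zero.
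Hence $R=0$.

Thus $w=w_0+w_1$ satisfies $dd^cw=T'$. It is bounded, psh and non-constant,
it is pluriharmonic outside a compact set, and it tends to $0$ at infinity.
In particular, $w<0$.

{\em Step 3: the contradiction.} A complete K\"ahler manifold of bounded
geometry with at least three ends has a proper holomorphic map onto a Riemann
surface \cite{NR}. Our assumption on curves excludes this, and $G$ is not
virtually cyclic. So $M$ has one end.

Fix $g\in G$ and put $w'=w\circ g$. Let $\Omega$ be a connected open set with
compact complement on which $w$ and $w'$ are pluriharmonic. By
\eqref{eq:rankone}, applied to $w$ and $e^{w'}$, we have
$\partial w\wedge\partial w'=0$ on $\Omega$. For small $\delta>0$, the set
$\{w>-\delta\}$ lies in $\Omega$, and $(w,w')$ maps it properly to
$(-\delta,0)\times\RR$. If $dw\wedge dw'$ were not identically zero, then, by
analyticity and Sard's theorem, the regular fibers of this map would fill a
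non-empty open set. They are tangent to $\ker\partial w$, so they would be
compact complex curves.

Hence $dw\wedge dw'=0$ on $\Omega$. The meromorphic function
$\partial w'/\partial w$ is then real, and so equals a constant $\lambda$.
Since $w$ and $w'$ are negative and tend to $0$, we get $w'=\lambda w$ on
$\Omega$, with $\lambda>0$. For all small $t>0$, it follows that
\[
g^{-1}\{w<-t\}=\{w<-t/\lambda\}.
\]
The volume of $\{w<-t\}$ is finite, and tends to infinity as $t\to 0$. So
$\lambda=1$. Letting $g$ run through a finite generating set, we find a
non-empty, relatively compact, $G$-invariant subset of $M$. This is
impossible.
\end{proof}

The next argument adapts to the open manifold $M$ a method of Chiose
\cite{Ch} and Popovici \cite{Po} for producing K\"ahler currents on compact
manifolds.

\begin{prop}
\label{prop:current}
There exist a psh function $v\le 0$ on $M$ and a constant $c>0$ such that
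$dd^cv\ge c\,\omega$ on $K$.
\end{prop}

\begin{proof}
Take $w$ as in Proposition~\ref{prop:mass}. After translating and rescaling,
we may assume that $-1\le w\le 0$ and $m=\int_K(dd^cw)^2>0$. By a
{\em test form}\/ we mean a smooth semipositive $(1,1)$-form $\tau$, with
compact support in $K$, such that $\int\omega\wedge\tau=1$.

Fix a test form $\tau$ and numbers $A\ge 1$ and $\beta>0$. The constants
below do not depend on these data. We use the theorem of Cheng and Yau
\cite{CY}: on a complete K\"ahler manifold of bounded geometry, if $f$ is
bounded with all its derivatives, then
$(\omega+dd^c\varphi)^n=e^{\beta\varphi+f}\omega^n$ has a solution $\varphi$
which is bounded with all its derivatives, with $\omega+dd^c\varphi>0$. So we
may solve
\[
\omega_\varphi^2=e^{\beta\varphi}(\omega^2+A^2\,\omega\wedge\tau),\qquad
\omega_\varphi=\omega+dd^c\varphi>0 .
\]
By the Omori--Yau maximum principle, $\varphi\le 0$. Any limit of translates
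$\varphi\circ g_i$, with $i\to\infty$, is a bounded solution of the equation
with $A=0$, and hence vanishes by the same principle. So $\varphi\to 0$ at
infinity.

Suppose that $D=-\sup_K\varphi-2$ is positive. The set
$\Omega=\{\varphi<Dw-1\}$ is relatively compact and contains $K$. By
\eqref{eq:comp},
\[
\vol(\Omega)+D^2m\le\int_\Omega(\omega+D\,dd^cw)^2
\le\int_\Omega\omega_\varphi^2\le\vol(\Omega)+A^2 .
\]
In all cases, then, $\sup_K\varphi\ge-2-A/\sqrt m$. The non-positive
$\omega$-psh functions $\varphi/A$ therefore stay in a compact subset of
$L^1_{\rm loc}(M)$. In particular,
\[
\int_K|\varphi|\,\omega^2\le CA,\qquad
\int_K\omega_\varphi\wedge\omega\le CA .
\]

Diagonalizing $\omega_\varphi$ with respect to $\omega$ at a point, one
checks that
\[
\frac{\omega_\varphi\wedge\tau}{\omega^2}\cdot
\frac{\omega_\varphi\wedge\omega}{\omega^2}
\ \ge\ \frac12\cdot\frac{\omega_\varphi^2}{\omega^2}\cdot
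\frac{\omega\wedge\tau}{\omega^2}
\ \ge\ \frac{A^2}{2}\,e^{\beta\varphi}
\Big(\frac{\omega\wedge\tau}{\omega^2}\Big)^2 .
\]
By the Cauchy--Schwarz inequality,
\[
CA\int\omega_\varphi\wedge\tau\ \ge\ \frac{A^2}{2}
\Big(\int e^{\beta\varphi/2}\,\omega\wedge\tau\Big)^2 .
\]
Since $e^{\beta\varphi/2}\ge 1+\beta\varphi/2$, the last integral is at least
$1/2$ once $\beta$ is small enough in terms of $A$ and $\tau$. With
$c=1/(8C)$, we obtain $\int dd^c(\varphi/A)\wedge\tau\ge c-1/A$.

Let $\V$ be the set of psh functions $v\le 0$ on $M$ with
$\int_K|v|\,\omega^2\le C$. It is convex, and compact in $L^1_{\rm loc}(M)$.
Letting $A\to\infty$, we have shown that for each test form $\tau$ some
$v\in\V$ satisfies
\begin{equation}
\label{eq:test}
\int dd^cv\wedge\tau\ge c .
\end{equation}

A single $v$ works for any finite family $\tau_1,\dots,\tau_k$. Otherwise,
the image of $\V$ under $v\mapsto(\int dd^cv\wedge\tau_i)_i$ could be
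strictly separated from $[c,\infty)^k$, and \eqref{eq:test} would fail on all
of $\V$ for some convex combination of the $\tau_i$. By compactness of $\V$,
a single $v$ works for all test forms.
\end{proof}

\subsection{}
It remains to assemble the function of Theorem~\ref{thm:surface}. Take $v$ as
in Proposition~\ref{prop:current}. Choose numbers $c_i>0$ so small that
$v_1=\sum c_i\,v\circ g_i^{-1}$ converges in $L^1_{\rm loc}(M)$. Then $v_1$
is negative and strictly psh. Put
\[
m_i=i\,\big|\max_{g_i\bK}v_1\big|,\qquad
W_i'=\{x\in K\mid v_1(g_ix)<-m_i\}.
\]
By Lemma~\ref{lem:cartan}, $\HH^{2+\alpha}_\infty(W_i')\le Ce^{-c\alpha i}$.
With $W_i$ as in \S\ref{ss:proofA}, the sets
$U_j=\bigcup_{i\ge j}p(W_i\cup W_i')$ thus form a thin sequence.

Since $a(g_i)\to 0$, there is a convex increasing function
$\chi\colon[-1,0)\to\RR$ with $\chi\big(-\sqrt{a(g_i)}\big)\ge m_i+i$ for all
$i$. The function $\Psi=\chi(u)+v_1$ is strictly psh. For $i\ge j$, it is at
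least $i$ on $g_iK\setminus p^{-1}(U_j)$. This proves
Theorem~\ref{thm:surface}. \hfill\qed

\end{document}
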